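\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\za}{z_{\alpha/2}}
\newcommand{\F}{\mathcal F}
\newcommand{\fb}{\bar f_n}
\newcommand{\pto}{\overset{P}{\to}}
\newcommand{\dto}{\overset{d}{\to}}

\begin{document}

\title{Testing Continuity of a Density without Independence:\\ Validity, Exact Size and Maximin Power\\ in the Regression Discontinuity Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sign test of \citet{BC} checks a regression discontinuity design by counting how many of the $q$ observations nearest to the cut-off lie above it. Its theory assumes an i.i.d.\ sample. We show that the same test is valid, for the same range of $q$, with dependent and heterogeneous data in which treatment may affect later running variables. No mixing condition is needed. We also obtain a normal limit for every $q\to\infty$ with $q=o(n)$ without a Lipschitz condition; for independent data this gives a necessary and sufficient condition for validity. When $q$ is of order $n^{2/3}$, we compute the exact asymptotic size under dependence. We then find in closed form the maximin power of the two-sided problem in this model, over all tests, and attain it with a weighted sign test. Finally, we derive the optimal $q$ for a bias-adjusted version of the unweighted test. Outside a region of nearly trivial power, its efficiency relative to the best test is exactly $8/9$.
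\end{abstract}

\noindent KEYWORDS: Regression discontinuity design, $g$-order statistics, sign tests, dependent data, maximin power.

\noindent JEL classification codes: C12, C14.

\section{Introduction}

The regression discontinuity design (RDD) compares units whose running variable falls just above a cut-off with units just below it. The comparison is suspect if units can sort themselves, so applied work usually tests whether the density of the running variable is continuous at the cut-off \citep{Lee,McCrary}. \citet{BC}, henceforth BC, do this with a binomial test on the signs of the $q$ observations nearest to the cut-off. For i.i.d.\ data they prove that the null rejection probability tends to the nominal level $\alpha$ when $q$ is fixed (their Theorem 4.2). They prove the same when $q\to\infty$, $q^{3/2}/n\to0$ and the density satisfies a Lipschitz condition (their Theorem 4.3). They leave the optimal choice of $q$ as an open problem (their Remark 3.4).

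Many RDD samples are not i.i.d. The data of \citet{Lee}, to which BC apply their test, pool successive elections in the same districts. Winning one election shifts the margin in the next, and this is the very effect under study. Running variables are then dependent, and the dependence is itself discontinuous at the cut-off.

This paper removes independence from both theorems and solves the resulting testing problem. First, the conclusions of BC continue to hold when their assumptions are placed on the \emph{average conditional density} of the observations given the past. We need only that this average settles down near the cut-off and that observations are not individually likely to land there. Neither requirement can be dropped. The result covers stationary ergodic sequences with a regular conditional density, however long their memory. Second, the statistic is asymptotically normal throughout the range $q\to\infty$, $q=o(n)$, with one-sided continuity as the only smoothness condition. For independent data this characterizes exactly when the test is valid. Third, if the worst-case ratio of bias to standard deviation tends to $t$, the asymptotic size is exactly $\min\{1,2\Phi(t-\za)\}$. Fourth, we find the maximin power against a local jump of either sign, over all tests, for every level and every local jump size. A sign test with triangular weights attains it, and we derive the best $q$ for the unweighted test.

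The intuition for validity is that the numbers of observations to each side of the cut-off, net of their conditional expectations, are martingales. They therefore fluctuate as they would under independence. What dependence changes is the bias, whose direction can be determined late in the sample, after the direction of the noise is known. This is harmless when the bias is negligible. Otherwise, the full worst-case bias has to be added to the critical value.

Several of our tools are borrowed. Poisson limits based on conditional probabilities go back to \citet{DR}, and martingale decompositions of density estimators are used by \citet{WM}, among others. They replace the conditional i.i.d.\ representation of \citet{KR} on which BC rely. The bias bound for the sign test is due to BC and \citet{AK20}. Least favorable pairs, the triangular kernel and \emph{one-sided} power bounds come from \citet{Donoho} and \citet{AK18}. A single least favorable pair does not solve the two-sided problem, because its alternative is not convex. Our main technical step is a two-stage construction that turns any two-sided test into a confidence set for a normal mean, which we then bound by averaging in the manner of Hunt and Stein. Biases that respond to the noise also appear in the limit theorem of \citet{CE} and in adversarial classification \citep{BCM}.

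The closest recent work keeps the i.i.d.\ assumption. \citet{BCK} give total variation rates for induced order statistics and recover the threshold $q=o(n^{2/3})$. \citet{Firmin} proposes a test based on spacings and allows $q$ to be random. \citet{BCR} treat multidimensional running variables with $q$ fixed. \citet{NOR} allow for clustering, but study treatment effects rather than the density.

Section \ref{sec:setup} describes the model and Section \ref{sec:tests} the tests. Section \ref{sec:results} states the results, Section \ref{sec:numbers} evaluates them numerically, and Section \ref{sec:conclusion} concludes. All proofs are in the Appendix.

\section{Setup and notation}\label{sec:setup}

We observe running variables $Z_1,\dots,Z_n$, and observation $i$ is treated if $Z_i\ge0$. The joint law may change with $n$, and we call a sequence of such laws an \emph{array}. For each $n$ there is a filtration $\F_0\subseteq\dots\subseteq\F_n$ such that $Z_i$ is $\F_i$-measurable. It may include covariates, outcomes and unobserved shocks. Our tests use neither the filtration nor the order of the data.

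For some $\delta>0$, the conditional law of $Z_i$ given $\F_{i-1}$ is assumed to have a jointly measurable density $f_i$ on $(-\delta,\delta)$. It is unrestricted elsewhere. The average conditional density is
\[
\fb(z)\equiv\frac1n\sum_{i=1}^n f_i(z)~.
\]
We assume that it has right and left limits $\fb^+$ and $\fb^-$ at zero. The null hypothesis is
\begin{equation}\label{eq:null}
H_0:\ \fb^+=\fb^-\quad\text{almost surely}.
\end{equation}
It holds whenever each $f_i$ is continuous at zero, that is, whenever each unit has only imprecise control of its running variable given the history. For i.i.d.\ data with the natural filtration, $\fb$ is the common density and \eqref{eq:null} is the hypothesis of BC.

For Borel sets $B$, define
\[
N_n(B)\equiv\sum_{i=1}^nI\{Z_i\in B\}~,\qquad \nu_n(B)\equiv\sum_{i=1}^nP\{Z_i\in B|\F_{i-1}\}~,\qquad M_n\equiv N_n-\nu_n~.
\]
The measure $\nu_n$ has density $n\fb$ on $(-\delta,\delta)$. Suprema of densities are essential suprema, and $\sgn(0)=1$. The variable $\zeta$ is standard normal, with CDF $\Phi$, density $\varphi$ and $(1-\alpha/2)$-quantile $\za$. The level $\alpha\in(0,1)$ is fixed.

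\section{Sign tests via \emph{g}-order statistics}\label{sec:tests}

Let $Z_{g,(1)},\dots,Z_{g,(n)}$ be the observations sorted by $g(z)=|z|$, and let
\[
S_n\equiv\sum_{j\le q}I\{Z_{g,(j)}\ge0\}~,\qquad T_n\equiv\frac{2S_n-q}{\sqrt q}~,\qquad R_n\equiv|Z_{g,(q)}|~.
\]
The test of BC is
\[
\phi_n\equiv I\{|T_n|>c_q\}+a_qI\{|T_n|=c_q\}~,
\]
where $c_q$ and $a_q\in[0,1)$ make the rejection probability $\alpha$ when $S_n\sim{\rm Bi}(q,\frac12)$. Note that $c_q\to\za$ as $q\to\infty$.

We also study two tests that use a bound $C$ on the Lipschitz constant of $\fb$. The \emph{adjusted sign test} is
\[
\phi_n^{\rm a}\equiv I\Big\{|T_n|>\za+\frac{nCR_n^2}{\sqrt q}\Big\}~.
\]
The \emph{weighted sign test} is aimed at a jump of size $\Delta_n$. With $h\equiv\Delta_n/(4C)$ and $k(z)\equiv\sgn(z)(1-|z|/h)_+$, it is
\begin{equation}\label{eq:weighted}
\phi_n^{\rm w}\equiv I\Big\{\Big|\sum_{i=1}^nk(Z_i)\Big|>\frac{nCh^2}{3}+\za\Big(\sum_{i=1}^nk(Z_i)^2\Big)^{1/2}\Big\}~.
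\end{equation}

\subsection{An optimal rule for \emph{q}}

Let $m$ be the density at the cut-off. Theorem \ref{thm:q} shows that the best $q$ for $\phi_n^{\rm a}$ against a jump $\Delta_n$ is $nm\Delta_n/(3C)$. Equivalently, the choice that minimizes the jump detected with power $\beta>\alpha$ is
\begin{equation}\label{eq:qopt}
q_{\rm opt}=\left(\frac{nm^2}{C}\big(\za+\Phi^{-1}(\beta)\big)\right)^{2/3}.
\end{equation}
A consistent estimate may replace $m$. The bound $C$ must come from the researcher, as is already the case for i.i.d.\ data \citep{AK18}.

\section{Asymptotic framework and formal results}\label{sec:results}

Our conditions parallel Assumption 4.1 of BC.

\begin{assumption}\label{ass:A}
There are constants $f^+,f^-\ge0$ such that the following hold for every positive sequence $r_n\to0$.
\begin{enumerate}
\item[(i)] $\omega_n(r_n)\pto0$, where $\omega_n(r)\equiv\max_{\pm}\sup_{0<z\le r}|\fb(\pm z)-f^\pm|$.
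\item[(i')] $|\fb(\pm z)-\fb^\pm|\le C_nz$ for $z\in(0,\delta)$, where $C_n=O_p(1)$.
\item[(ii)] $\lambda\equiv f^++f^->0$.
\item[(iii)] $(nr_n)^{-1}\sum_{i=1}^nP\{|Z_i|\le r_n|\F_{i-1}\}^2\pto0$.
\end{enumerate}
\end{assumption}

A reference to (i)--(iii) does not include (i'). We write $\pi_f\equiv f^+/\lambda$. For i.i.d.\ data from a fixed law, (i) and (iii) follow from the existence of finite one-sided limits, while (i') and (ii) are the conditions of BC. The next lemma shows how much more is covered.

\begin{lemma}\label{lem:stationary}
Let $\{(Z_i,X_i):i\in\mathbf Z\}$ be a stationary ergodic sequence of random vectors, and let $\F_i$ be generated by its values up to time $i$. Suppose that $E[\sup_{|z|<\delta}f_1(z)]<\infty$ and that $f_1$ has one-sided limits $f_1^\pm$ at zero. Then Assumptions \ref{ass:A}(i) and (iii) hold with $f^\pm=E[f_1^\pm]$, the one-sided limits of the marginal density. If also $|f_1(\pm z)-f_1^\pm|\le L_1z$ on $(0,\delta)$ with $E[L_1]<\infty$, then (i') holds.
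\end{lemma}

For example, let $Z_i=\mu_i+\varepsilon_i$ in the setting of the lemma, where $\varepsilon_i$ is independent of $\F_{i-1}$ and has a positive Lipschitz density. Then $H_0$ and all of Assumption \ref{ass:A} hold for any $\F_{i-1}$-measurable $\mu_i$. It may have long memory, no moments, and jumps in past running variables. The proof of the lemma also covers panels of many i.i.d.\ units observed for a fixed number of periods. There the law of large numbers across units replaces the ergodic theorem.

\subsection{Results for fixed \emph{q}}

\begin{theorem}\label{thm:fixed}
Let Assumptions \ref{ass:A}(i)--(iii) hold and fix $q\ge1$. Then $S_n\dto{\rm Bi}(q,\pi_f)$. Moreover:
\begin{enumerate}[(a)]
\item If $f^+=f^-$, and in particular under $H_0$, then $E[\phi_n]\to\alpha$.
\item If $f^+\ne f^-$, then $\lim_nE[\phi_n]\ge\alpha$.
\end{enumerate}
\end{theorem}

This contains Theorems 4.1 and 4.2 of BC. For the sequences in Lemma \ref{lem:stationary}, part (a) requires continuity of the marginal density only.

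\subsection{Results for large \emph{q}}

Let $\rho_n\equiv\inf\{r:\nu_n[-r,r]\ge q\}$ be the radius of the window that is expected to hold $q$ observations. Define
\[
\pi_{n,q}\equiv\frac{\nu_n[0,\rho_n]}{q}\qquad\text{and}\qquad\pi_n\equiv\frac{\fb^+}{\fb^++\fb^-}~.
\]

\begin{theorem}\label{thm:large}
Let Assumptions \ref{ass:A}(i)--(iii) hold. Let $q$ be possibly data-dependent, with $q/q_n\pto1$ for constants such that $q_n\to\infty$ and $q_n/n\to0$. Then
\begin{equation}\label{eq:clt}
\sqrt q\Big(\frac{S_n}{q}-\pi_{n,q}\Big)\dto N\big(0,\pi_f(1-\pi_f)\big)~.
\end{equation}
Moreover:
\begin{enumerate}[(a)]
\item If (i') holds and $q_n^{3/2}/n\to0$, then $\pi_n$ may replace $\pi_{n,q}$ in \eqref{eq:clt}, and $E[\phi_n]\to\alpha$ under $H_0$.
\item If $f^+\ne f^-$, then $E[\phi_n]\to1$.
\item If (i') holds, $q_n^{3/2}/n\to0$ and $\sqrt q(\pi_n-\frac12)\pto\tau\in\mathbf R$, then $E[\phi_n]\to P\{|\zeta+2\tau|>\za\}$.
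\item If $q$ and $\fb$ are non-random, then $E[\phi_n]\to\alpha$ if and only if $\sqrt q(\pi_{n,q}-\frac12)\to0$.
\end{enumerate}
\end{theorem}

Parts (a)--(c) contain Theorem 4.3 of BC. Even for i.i.d.\ data, \eqref{eq:clt} and part (b) drop both their Lipschitz condition and their restriction $q=o(n^{2/3})$. Part (d) applies to independent observations, identically distributed or not. Part (c) with $\tau=0$ shows that \eqref{eq:null} need only hold up to $o_p(q^{-1/2})$.

\begin{remark}\label{rem:needed}
Assumptions \ref{ass:A}(i) and (iii) cannot be dropped; see Appendix \ref{app:without}. If $\fb$ does not settle down, the limiting null rejection probability can be arbitrarily close to one, although every $f_i$ is constant near zero. Without (iii), the test can over-reject although $\fb$ is exactly uniform.
\end{remark}

\begin{remark}\label{rem:finite}
Both failures come from feedback of signs on other observations. To see this, take any joint law under which the $|Z_i|$ are distinct and non-zero, and a non-random $q$. Let $\eta_i\equiv P\{Z_i>0\mid |Z_i|,(Z_j)_{j\ne i}\}$. Appendix \ref{app:without} proves the finite-sample bound
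\begin{equation}\label{eq:finite}
|E[\phi_n]-\alpha|\le\Big(\frac12E\sum_{i:|Z_i|\le R_n}(2\eta_i-1)^2\Big)^{1/2},
\end{equation}
which uses no part of Assumption \ref{ass:A}.
\end{remark}

\subsection{Results on size and optimality}

Fix $m,C>0$. Let $\mathcal P$ be the set of arrays that satisfy Assumptions \ref{ass:A}(i)--(iii) with $f^+=f^-=m$. Let $\mathcal P_0\subset\mathcal P$ consist of those that, for all large $n$, satisfy $H_0$ and (i') with $C_n=C$.

\begin{theorem}\label{thm:size}
Let $q$ be non-random with $q\to\infty$, $q/n\to0$ and $Cq^{3/2}/(4nm^2)\to t\in[0,\infty]$. Then
\[
\sup_{\mathcal P_0}\ \limsup_{n\to\infty}E[\phi_n]=\min\{1,\,2\Phi(t-\za)\}~.
\]
In particular, the asymptotic size is $\alpha$ if and only if $q^{3/2}/n\to0$.
\end{theorem}

For i.i.d.\ data the corresponding value is $P\{|\zeta+t|>\za\}$. Dependence thus leaves the admissible range of $q$ unchanged, but it makes the size distortion linear rather than quadratic in $t$.

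We turn to power. Given $\Delta_n\to0$, let $\mathcal P_1\subset\mathcal P$ consist of the arrays for which there is a fixed sign $s\in\{-1,1\}$ such that, for all large $n$,
\begin{equation}\label{eq:alt}
s\big(\fb(z)-\fb(-z)\big)\ge\Delta_n-2Cz\qquad\text{for } z\in(0,\delta)~.
\end{equation}
Condition \eqref{eq:alt} holds if (i') holds with $C_n=C$ and $\fb$ jumps by at least $\Delta_n$ in the direction $s$. It also allows any further sorting in that direction. A sequence of tests $\psi_n$ is \emph{valid} if $\limsup_nE[\psi_n]\le\alpha$ for every array in $\mathcal P_0$. Its \emph{guaranteed power} is $\inf_{\mathcal P_1}\liminf_nE[\psi_n]$. Competing tests may be randomized and may use $m$, $C$, $\Delta_n$ and the order of the data.

\begin{theorem}\label{thm:maximin}
Let $n\Delta_n^3/(24mC)\to d^2$ with $d\in(0,\infty)$.
\begin{enumerate}[(a)]
\item The largest guaranteed power of a valid test is
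\[
\beta^*(\alpha,d)\equiv1-(1-\alpha)\min_{c\ge\za}\frac{\Phi(c-d)}{2\Phi(c)-1}~.
\]
\item The test $\phi_n^{\rm w}$ is valid and has guaranteed power at least $\Phi(d-\za)$. This number equals $\beta^*(\alpha,d)$ if and only if
\begin{equation}\label{eq:dzero}
2\varphi(\za)\,\Phi(\za-d)\le(1-\alpha)\,\varphi(\za-d)~.
\end{equation}
\item Suppose that $\psi_n$ is only required to be valid over those arrays in $\mathcal P_0$ in which every $f_i$ is Lipschitz on $(-\delta,\delta)$, with constants that average to at most $C$. Then $\liminf_nE[\psi_n]\le\Phi(d-\za)+\Phi(-d-\za)$ for some array of independent observations in $\mathcal P_1$ that satisfies (i') with $C_n=C$ and $|\fb^+-\fb^-|=\Delta_n$.
\end{enumerate}
\end{theorem}

Since $\Phi/\varphi$ is increasing, \eqref{eq:dzero} holds for all $d$ above a threshold. For $\alpha=5\%$ it holds when $d\ge0.4$, so $\phi_n^{\rm w}$ is exactly maximin whenever $\Phi(d-\za)\ge6\%$. Below the threshold, a randomized variant of $\phi_n^{\rm w}$ attains $\beta^*$.

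Part (c) shows that little hinges on the breadth of $\mathcal P_0$ and $\mathcal P_1$. Requiring continuity unit by unit under the null, and the Lipschitz bound under the alternative, raises the maximin power by at most $\Phi(-d-\za)$. At level $5\%$ and power $80\%$ this is less than $10^{-6}$.

\begin{theorem}\label{thm:q}
Let $\Delta_n$ be as in Theorem \ref{thm:maximin}. Let $q$ be non-random with $q\to\infty$, $q/n\to0$ and $Cq/(2nm\Delta_n)\to x\in[0,\infty]$. Then $\phi_n^{\rm a}$ is valid. Its guaranteed power is at most $\alpha$ if $x\in\{0,\infty\}$, and otherwise equals
\[
\Phi\big(\sqrt{12x}\,(1-2x)\,d-\za\big)~.
\]
This expression is maximized at $x=1/6$, that is, at $q\sim nm\Delta_n/(3C)$, where it equals $\Phi(\sqrt{8/9}\,d-\za)$.
\end{theorem}

Since $d^2$ is proportional to $n$, under \eqref{eq:dzero} the best adjusted sign test has efficiency $8/9$ relative to the best of all tests. The ratio agrees with the known comparison between uniform and triangular kernels for linear estimators \citep{AK20}. Setting $\sqrt{8/9}\,d=\za+\Phi^{-1}(\beta)$ gives \eqref{eq:qopt}.

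\begin{remark}\label{rem:iid}
We do not determine the two-sided maximin power when the data are known to be i.i.d. It lies between $\beta^*(\alpha,d)$ and the usual one-sided bound $\Phi(d-\Phi^{-1}(1-\alpha))$. The latter follows from the Neyman--Pearson lemma applied to the densities $m+\gamma$ and $m+\gamma+\kappa$ of Appendix \ref{app:maximin}.
\end{remark}

\section{Numerical illustration}\label{sec:numbers}

The numbers below are values of the limit formulas at $\alpha=5\%$. BC report that their rule of thumb corresponds to $t=0.12$ when $n=5{,}000$ and the density is normal. The size is then $5.2\%$ for i.i.d.\ data and $6.6\%$ under the least favorable dependence. If the Lipschitz constant is three times larger, the two values are $6.5\%$ and $11.0\%$.

Now take $m=0.399$ and $C=0.242$, the maximum height and slope of the standard normal density. For $n=5{,}000$ and $80\%$ power, \eqref{eq:qopt} gives $q_{\rm opt}\approx440$. The smallest jump detected with that power is $0.160$ for $\phi_n^{\rm a}$ and $0.154$ for $\phi_n^{\rm w}$. By Remark \ref{rem:iid}, at this power $\phi_n^{\rm w}$ needs at most $27\%$ more observations than any test that relies on independence.

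\section{Concluding remarks}\label{sec:conclusion}

The sign test of BC can be applied to panels and time series without modification, provided that the average conditional density is regular and stable near the cut-off and Assumption \ref{ass:A}(iii) holds. When $q$ is large enough for bias to matter, the worst-case bias should be added to the critical value in full. With triangular weights this gives a maximin two-sided test. Our framework requires conditional densities, so it excludes clusters whose members share one value of the running variable. Such clusters should enter the count once.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{\Alph{section}-\arabic{equation}}

\section{Proof of the main results}

Because each $Z_i$ has a conditional density on $(-\delta,\delta)$, the values $|Z_i|$ below $\delta$ are almost surely distinct and non-zero.

\subsection{Proof of Theorem \ref{thm:fixed}}

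Let $\psi\ge0$ be continuous with support in $[-K,K]$, and put $b_i\equiv E[1-e^{-\psi(nZ_i)}|\F_{i-1}]$. Let $\mu$ be the measure with density $f^+$ on $(0,\infty)$ and $f^-$ on $(-\infty,0)$. Assumptions \ref{ass:A}(i) and (iii) with $r_n=K/n$ give
\[
\sum_ib_i=\int(1-e^{-\psi(u)})\fb(u/n)\,du\pto b\equiv\int(1-e^{-\psi})\,d\mu\qquad\text{and}\qquad\sum_ib_i^2\pto0~.
\]
The indicators $J_i\equiv I\{\sum_{j\le i}b_j\le b+1\}$ are $\F_{i-1}$-measurable, and all equal one with probability tending to one. Let $D_n\equiv\prod_i(1-b_i)^{-J_i}$. By successive conditioning,
\[
E\Big[D_n\exp\Big(-\sum_iJ_i\psi(nZ_i)\Big)\Big]=1~.
\]
Since $b_i\le-\log(1-b_i)\le b_i+e^{\sup\psi}b_i^2$, the variables $D_n$ are uniformly bounded and $D_n\pto e^b$. Hence $E[\exp(-\sum_i\psi(nZ_i))]\to e^{-b}$.

Convergence of Laplace functionals implies weak convergence \citep[Proposition 3.19]{Resnick}, so the points $\{nZ_i\}$ converge to a Poisson process with intensity $\mu$. In the limit, the absolute values form a Poisson process of rate $\lambda$, and the signs are independent marks that are positive with probability $\pi_f$. The number of positive points among the $q$ nearest to zero is continuous at almost every limit configuration. Thus $S_n\dto{\rm Bi}(q,\pi_f)$.

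Under (i), $\fb^\pm\pto f^\pm$, so $H_0$ implies $f^+=f^-$. Parts (a) and (b) follow because the two-sided binomial test has size $\alpha$ and is unbiased \citep[Example 4.2.1]{LR}. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:large}}

Let $h_q\equiv q_n/(n\lambda)$. Uniformly in $r\le2h_q$, Assumption \ref{ass:A}(i) gives $\nu_n[-r,r]=n\lambda r+o_p(q_n)$, and Lemma \ref{lem:osc} gives $M_n[-r,r]=O_p(\sqrt{q_n})$. It follows that $\rho_n/h_q\pto1$ and $R_n/h_q\pto1$. With probability tending to one, $N_n[-R_n,R_n]=q=\nu_n[-\rho_n,\rho_n]$, and then
\[
(\lambda-2\omega_n(2h_q))\,n|R_n-\rho_n|\le\big|\nu_n[-R_n,R_n]-\nu_n[-\rho_n,\rho_n]\big|=\big|M_n[-R_n,R_n]\big|~.
\]
Therefore
\begin{equation}\label{eq:radius}
n|R_n-\rho_n|=O_p(\sqrt{q_n})~.
\end{equation}
Let $w(z)\equiv I\{z\ge0\}-\pi_f$. On the same event,
\begin{align*}
S_n-q\pi_{n,q}&=\int_{[-R_n,R_n]}w\,dN_n-\int_{[-\rho_n,\rho_n]}w\,d\nu_n\\
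&=\int_{[-R_n,R_n]}w\,dM_n+n\int_{\rho_n}^{R_n}\big[(1-\pi_f)\fb(z)-\pi_f\fb(-z)\big]dz~.
\end{align*}
Because $(1-\pi_f)f^+=\pi_ff^-$, the last integrand is at most $\omega_n(2h_q)$ in absolute value. By \eqref{eq:radius}, the last term is $o_p(\sqrt{q_n})$. Choose constants $\epsilon_n\to0$ with $P\{|R_n-h_q|>\epsilon_nh_q\}\to0$. By Lemma \ref{lem:osc}, replacing $R_n$ by $h_q$ changes the first term by $O_p(\sqrt{\epsilon_nq_n}+1)$. Thus
\begin{equation}\label{eq:linear}
S_n-q\pi_{n,q}=\int_{[-h_q,h_q]}w\,dM_n+o_p(\sqrt{q_n})~.
\end{equation}
Since $f^+(1-\pi_f)^2+f^-\pi_f^2=\lambda\pi_f(1-\pi_f)$, Lemma \ref{lem:clt} yields \eqref{eq:clt}.

When $f^+=f^-$, \eqref{eq:linear} can be written as
\begin{equation}\label{eq:expansion}
T_n=\zeta_n+B_n+o_p(1)~,
\end{equation}
where
\[
\zeta_n\equiv\frac1{\sqrt{q_n}}\int_{[-h_q,h_q]}\sgn\,dM_n\dto\zeta~,\qquad B_n\equiv2\sqrt q\Big(\pi_{n,q}-\frac12\Big)=\frac n{\sqrt q}\int_0^{\rho_n}\big(\fb(z)-\fb(-z)\big)dz~.
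\]

Under (i'),
\[
\sqrt q\,|\pi_{n,q}-\pi_n|=\frac n{\sqrt q}\Big|\int_0^{\rho_n}\big[(1-\pi_n)\fb(z)-\pi_n\fb(-z)\big]dz\Big|\le\frac{nC_n\rho_n^2}{2\sqrt q}=O_p\Big(\frac{q_n^{3/2}}n\Big)~.
\]
Together with $\pi_n\pto\pi_f$ and $c_q\pto\za$, this proves (a) and (c). Part (b) holds because $\pi_{n,q}\pto\pi_f\ne\frac12$, so that $|T_n|\pto\infty$. In (d), both statements fail if $f^+\ne f^-$. Otherwise $B_n$ is non-random. Along any subsequence with $B_n\to B\in[-\infty,\infty]$, \eqref{eq:expansion} gives $E[\phi_n]\to P\{|\zeta+B|>\za\}$, which equals $\alpha$ if and only if $B=0$. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:size}}

Here $h_q=q/(2nm)$ and $t_n\equiv nCh_q^2/\sqrt q\to t$. On $\mathcal P_0$ we have $|\fb(z)-\fb(-z)|\le2Cz$, so
\begin{equation}\label{eq:bias}
|B_n|\le nC\rho_n^2/\sqrt q=t_n(1+o_p(1))~.
\end{equation}
By \eqref{eq:expansion}, $\limsup_nE[\phi_n]\le P\{|\zeta|\ge\za-t\}=\min\{1,2\Phi(t-\za)\}$.

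For the reverse inequality, use Lemma \ref{lem:two} with $u_1=0$ and $u_2(z)=\sgn(\zeta_n')\,C\sgn(z)\min\{|z|,h_q\}$. This array is in $\mathcal P_0$ and has $B_n=\sgn(\zeta_n')t_n$. Hence $|T_n|=|\zeta_n'|+t_n+o_p(1)$, and the bound is attained. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:maximin}}\label{app:maximin}

\emph{Step 1: attainment.} Let $v_n\equiv2nmh/3$. By Lemma \ref{lem:clt}, $v_n^{-1/2}\int k\,dM_n\dto\zeta$ and $\sum_ik(Z_i)^2/v_n\pto1$ for every array in $\mathcal P$. On $\mathcal P_0$,
\[
\Big|\int k\,d\nu_n\Big|\le n\int_0^h2Cz(1-z/h)\,dz=\frac{nCh^2}3~.
\]
On $\mathcal P_1$, \eqref{eq:alt} gives $s\int k\,d\nu_n\ge n\Delta_nh/2-nCh^2/3$. With $h=\Delta_n/(4C)$,
\[
\frac{n\Delta_nh/2-2nCh^2/3}{\sqrt{v_n}}=\Big(\frac{n\Delta_n^3}{24mC}\Big)^{1/2}\to d~.
\]
Replace $\za$ in \eqref{eq:weighted} by $c\ge\za$. In the limit, the resulting test accepts with probability at least $2\Phi(c)-1$ on $\mathcal P_0$ and at most $\Phi(c-d)$ on $\mathcal P_1$. Taking $c=\za$ and using Lemma \ref{lem:convex} proves (b). For general $c$, keep each acceptance only with probability $(1-\alpha)/(2\Phi(c)-1)$. This test is valid, and at the minimizing $c$ its guaranteed power is at least $\beta^*(\alpha,d)$.

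\emph{Step 2: a family of arrays.} Let $\psi_n$ be any valid test, with guaranteed power $\beta$. Define
\[
\kappa(z)\equiv\tfrac12\Delta_nk(z)~,\qquad\gamma(z)\equiv C\sgn(z)\min\{|z|,h\}~.
\]
For $z>0$ we have $\kappa(z)\ge0$ and $\kappa(z)+\gamma(z)=\max\{\Delta_n/2-Cz,\Delta_n/4\}$. Fix an integer $L$ and let $\Theta\equiv\{jd/L:j\in\mathbf Z,\ |j|\le L^2\}$. For $\theta\in\Theta$, apply Lemma \ref{lem:two} with $\epsilon_n=(L+1)\Delta_n$ and
\[
u_1=\frac\theta d\,\kappa~,\qquad u_2=-\frac{\theta'}d\,\kappa+s\gamma~,
\]
where $\theta'\in\Theta$ and $s\in\{-1,1\}$ may be functions of the first-stage data $X$. Then
\[
\fb=m+\frac{\theta-\theta'}d\,\kappa+s\gamma~.
\]
The array is in $\mathcal P_0$ if $\theta'=\theta$, whatever the rule for $s$. It is in $\mathcal P_1$ if always $\theta'\le\theta-d$ and $s=1$, or if always $\theta'\ge\theta+d$ and $s=-1$.

Let $P_\theta$ be the law of $X$, and let $x_n\equiv(dm)^{-1}\sum_{i\le n_1}\kappa(Z_i)$. Since $\sup|\kappa|\to0$, $n_1/n\to1$ and $n\int\kappa^2/m\to d^2$, a second-order expansion of the logarithm gives
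\begin{equation}\label{eq:lan}
\log\frac{dP_\theta}{dP_0}=\theta x_n-\frac{\theta^2}2+o_p(1)~,\qquad x_n\dto\zeta~,
\end{equation}
under $P_0$. By Le Cam's first and third lemmas, the remainder is also $o_p(1)$ under every law in this finite family, and $x_n\dto\theta+\zeta$ under $P_\theta$.

\emph{Step 3: from the test to a confidence set.} The law of the second stage depends only on $(\theta',s)$. We may therefore define, without reference to $\theta$,
\[
A_{\theta'}(X)\equiv\min_{s=\pm1}E\big[1-\psi_n\,\big|\,X,\text{ second stage drawn with }(\theta',s)\big]~.
\]
Taking $\theta'=\theta$ and the minimizing $s$ gives an array in $\mathcal P_0$. Taking $s=1$ and the $\theta'\le\theta-d$ that maximizes $A_{\theta'}(X)$ gives an array in $\mathcal P_1$, and so does the mirror choice. Let a maximum over the empty set be zero. Then, for every $\theta\in\Theta$,
\begin{gather*}
\liminf_nE_\theta[A_\theta]\ge1-\alpha~,\\
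\limsup_nE_\theta\Big[\max_{\theta'\le\theta-d}A_{\theta'}\Big]\le1-\beta~,\qquad\limsup_nE_\theta\Big[\max_{\theta'\ge\theta+d}A_{\theta'}\Big]\le1-\beta~.
\end{gather*}
Now draw $\theta$ uniformly from $\Theta$, draw $X$ from $P_\theta$, and draw an independent $U\sim U(0,1)$. Let $\mathcal K\equiv\{\theta'\in\Theta:A_{\theta'}(X)>U\}$. On the event $\mathcal E\equiv\{\mathcal K\ne\emptyset\}$, let $\ell$ and $u$ be its smallest and largest elements. Averaging the inequalities above over $\theta$ gives
\begin{equation}\label{eq:three}
\begin{gathered}
\liminf_nP\{\mathcal E,\ \ell\le\theta\le u\}\ge1-\alpha~,\\
\limsup_nP\{\mathcal E,\ \theta\ge\ell+d\}\le1-\beta~,\qquad\limsup_nP\{\mathcal E,\ \theta\le u-d\}\le1-\beta~.
\end{gathered}
\end{equation}

\emph{Step 4: averaging.} By \eqref{eq:lan}, the posterior probabilities of $\theta$ given $(X,U)$ differ by $o_p(1)$ from weights proportional to $\varphi(x_n-\theta)$. Let $e_L(x)$ be the supremum, over intervals, of the absolute difference between $N(x,1)$ and the law on $\Theta$ with weights proportional to $\varphi(x-\theta)$. This function is bounded and continuous, so $E[e_L(x_n)]\to\bar e_L\equiv E[e_L(\theta+\zeta)]$. By convergence of Riemann sums, $e_L(x)\to0$ as $L\to\infty$, uniformly over $|x|\le Ld-\sqrt L$. The variable $\theta+\zeta$ lies in this range with probability tending to one. Hence $\bar e_L\to0$.

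The variables $\mathcal E$, $\ell$ and $u$ are functions of $(X,U)$. We may thus compute each probability in \eqref{eq:three} as if $\theta\sim N(x_n,1)$ given $(X,U)$, with limiting error at most $\bar e_L$. Put
\[
p_n\equiv\big(\Phi(x_n-\ell)+\Phi(u-x_n)-1\big)I\{\mathcal E\}\in[0,1]~,
\]
so that $\liminf_nE[p_n]\ge1-\alpha-\bar e_L$. Let $G$, $\Gamma$ and $\Gamma_*$ be as in Lemma \ref{lem:convex}. On $\mathcal E$, convexity of $G$ gives
\[
\frac{\Phi(x_n-\ell-d)+\Phi(u-x_n-d)}2=\frac{G(\Phi(x_n-\ell))+G(\Phi(u-x_n))}2\ge\Gamma(p_n)\ge\Gamma_*(p_n)~.
\]
Off $\mathcal E$ we have $\Gamma_*(p_n)=0$. The last two inequalities in \eqref{eq:three} and Jensen's inequality now yield, for large $L$,
\[
1-\beta+\bar e_L\ge\limsup_nE[\Gamma_*(p_n)]\ge\Gamma_*(1-\alpha-\bar e_L)~.
\]
Letting $L\to\infty$ gives $\beta\le1-\Gamma_*(1-\alpha)=\beta^*(\alpha,d)$. With Step 1, this proves (a).

\emph{Step 5: part (c).} Take $L=1$ and $\theta'=0$. When $\theta=0$, each $f_i$ is Lipschitz, with constant $0$ in the first stage and $nC/n_2$ in the second. These constants average to $C$. So the weaker validity requirement still gives $\limsup_nE_0[1-A_0]\le\alpha$. When $(\theta,s)=\pm(d,1)$, the observations are independent and $\fb=m\pm(\kappa+\gamma)$. These two arrays have the properties stated in (c), and the power of $\psi_n$ under them is at most $E_{\pm d}[1-A_0]$.

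By \eqref{eq:lan}, the likelihood ratio of $\frac12(P_d+P_{-d})$ to $P_0$ converges in law to $e^{-d^2/2}\cosh(d\zeta)$. It is uniformly integrable because this limit has mean one. The Neyman--Pearson lemma therefore bounds the limit superior of the average of the two powers by $P\{|\zeta+d|>\za\}$. At least one of the two arrays satisfies the claim. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:q}}

By \eqref{eq:radius}, $nC(R_n^2-\rho_n^2)/\sqrt q=O_p(h_q)=o_p(1)$. On $\mathcal P_0$, \eqref{eq:expansion} and \eqref{eq:bias} then give $|T_n|-nCR_n^2/\sqrt q\le|\zeta_n|+o_p(1)$. This proves validity.

Let $x\in(0,\infty)$. Since $Ch_q/\Delta_n\to x$,
\[
\frac{n\Delta_nh_q}{\sqrt q}\to y\equiv\sqrt{12x}\,d~,\qquad\frac{nCh_q^2}{\sqrt q}\to t\equiv xy~,
\]
and the critical value of $\phi_n^{\rm a}$ tends to $\za+t$ in probability. On $\mathcal P_1$ we have $sB_n\ge y-t+o_p(1)$, so the limiting power is at least $\Phi(y-2t-\za)$. The argument so far also applies to random $q$ with $q/q_n\pto1$, which justifies estimating $m$ in \eqref{eq:qopt}.

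To attain the bound, let $b\equiv\min\{(t-y-\zeta_n')_+,\,q^{1/4}\}$. Use Lemma \ref{lem:two} with $u_1=0$ and
\[
u_2(z)=\sgn(z)\Big(\frac{\Delta_n}2-C|z|+\frac{mb}{\sqrt q}\Big)I\Big\{|z|\le\max\Big\{h_q,\frac{\Delta_n}{2C}\Big\}\Big\}~.
\]
This array is in $\mathcal P_1$ and has $B_n=y-t+b+o(1)$. Thus $T_n=(\zeta_n'+y-t)_++o_p(1)$, and the power tends to $\Phi(y-2t-\za)$. This is the stated expression. The function $\sqrt{12x}(1-2x)$ has its maximum $\sqrt{8/9}$ at $x=1/6$.

If $x\in\{0,\infty\}$, take i.i.d.\ data with density $m+\sgn(z)(\Delta_n/2-C|z|)_+$ on $|z|<1/(2m)$. This array is in $\mathcal P_1$, and $0\le B_n\le nq^{-1/2}\min\{\Delta_nh_q,\Delta_n^2/(4C)\}\to0$. Its limiting power is therefore at most $\alpha$. $\blacksquare$

\section{Auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:stationary}]
Take each $f_i$ to be the shift of $f_1$. Let $F_i\equiv\sup_{|z|<\delta}f_i(z)$ and $o_i(r)\equiv\max_\pm\sup_{0<z\le r}|f_i(\pm z)-f_i^\pm|\le F_i$. For $r_n\le r<\delta$,
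\begin{gather*}
\omega_n(r_n)\le\max_\pm|\fb^\pm-f^\pm|+\frac1n\sum_io_i(r)~,\\
\frac1{nr_n}\sum_iP\{|Z_i|\le r_n|\F_{i-1}\}^2\le\frac1n\sum_i2F_i\min\{1,2rF_i\}~.
\end{gather*}
By the ergodic theorem, the right-hand sides converge to $E[o_1(r)]$ and $E[2F_1\min\{1,2rF_1\}]$. Both vanish as $r\downarrow0$ by dominated convergence, which also identifies $f^\pm$ with the limits of the marginal density $E[f_1(z)]$. For (i'), take $C_n=n^{-1}\sum_iL_i$, where $L_i$ is the shift of $L_1$.
\end{proof}

\begin{lemma}\label{lem:osc}
Let Assumption \ref{ass:A}(i) hold, and let $0\le a_n<r_n\to0$ be non-random. Then
\[
\sup_{a_n\le r\le r_n}\Big(\big|M_n(a_n,r]\big|+\big|M_n[-r,-a_n)\big|\Big)=O_p\big(\sqrt{n(r_n-a_n)}+1\big)~.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the first term. Let $K\equiv\lambda+1$ and $J_i\equiv I\{\sup_{|z|\le r_n}\sum_{j\le i}f_j(z)\le Kn\}$. These indicators are $\F_{i-1}$-measurable and non-increasing in $i$, and $P\{J_n=1\}\to1$. We may therefore replace $M_n$ by
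\[
\tilde M(B)\equiv\sum_iJ_i\big(I\{Z_i\in B\}-P\{Z_i\in B|\F_{i-1}\}\big)~.
\]
Note that $\sum_iJ_if_i\le Kn$ almost everywhere on $[-r_n,r_n]$.

Rosenthal's inequality \citep[Theorem 2.12]{HH} states that martingale differences $\xi_i$ satisfy $E(\sum_i\xi_i)^4\le c\{E(\sum_iE[\xi_i^2|\F_{i-1}])^2+\sum_iE\xi_i^4\}$ for an absolute constant $c$. Here $|\xi_i|\le1$. So for an interval $B\subseteq(a_n,r_n]$ of length at most $l/n$, with $l\ge1$,
\[
E[\tilde M(B)^4]\le c(K^2l^2+Kl)\le c'l^2~.
\]
Cover $(a_n,r_n]$ by $2^J\le2(n(r_n-a_n)+1)$ consecutive cells of length $1/n$, each intersected with $(a_n,r_n]$. Any initial run of cells is a disjoint union of dyadic blocks, with at most one block of each size $2^j$. There are $2^{J-j}$ blocks of that size. The maximum of $|\tilde M|$ over initial runs therefore has $L^4$ norm at most
\[
\sum_{j=0}^J(2^{J-j}c'4^j)^{1/4}=O(2^{J/2})~.
\]
Finally, counts are monotone and the subtracted measure gives mass at most $K$ to each cell. So for $r$ inside a cell, $\tilde M(a_n,r]$ lies between its value at the left end minus $K$ and its value at the right end plus $K$.
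\end{proof}

\begin{lemma}\label{lem:clt}
Let Assumptions \ref{ass:A}(i) and (iii) hold, and let $r_n\to0$ with $nr_n\to\infty$. Let $w$ be bounded, measurable and zero outside $[-1,1]$, and put $\sigma^2\equiv f^+\int_0^1w^2+f^-\int_{-1}^0w^2$. Then
\[
\frac1{\sqrt{nr_n}}\int w(z/r_n)\,dM_n(z)\dto N(0,\sigma^2)\qquad\text{and}\qquad\frac1{nr_n}\sum_iw(Z_i/r_n)^2\pto\sigma^2~.
\]
\end{lemma}

\begin{proof}
The first quantity is a sum of martingale differences that are uniformly $O((nr_n)^{-1/2})$. Their conditional variances add up to
\[
\int w(u)^2\fb(r_nu)\,du-\frac1{nr_n}\sum_iE[w(Z_i/r_n)|\F_{i-1}]^2~.
\]
The first term tends to $\sigma^2$ by (i), and the second tends to zero by (iii). These two properties imply the normal limit by the martingale central limit theorem \citep[Corollary 3.1]{HH}. No nesting of the filtrations is needed because $\sigma^2$ is constant. The second claim follows from the first, applied to $w^2$, together with (i).
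\end{proof}

\begin{lemma}\label{lem:two}
Let $\delta=1/(2m)$, $0<\epsilon_n\to0$, $n_2\equiv\lceil n\sqrt{\epsilon_n}\,\rceil$ and $n_1\equiv n-n_2$. Let $u_1$ and $u_2$ be odd functions on $(-\delta,\delta)\setminus\{0\}$ that are bounded by $\epsilon_n$. Here $u_1$ is non-random, and $u_2$ may depend measurably on $X\equiv(Z_1,\dots,Z_{n_1})$. Draw $X$ i.i.d.\ from $m+(n/n_1)u_1$. Given $X$, draw the remaining observations i.i.d.\ from $m+(n/n_2)u_2$.

For large $n$ this defines an array in $\mathcal P$ with $\fb=m+u_1+u_2$. If $q$ is non-random with $q\to\infty$ and $q/n\to0$, then $\rho_n=h_q$ and $\zeta_n=\zeta_n'+o_p(1)$, where $\zeta_n'$ is the contribution of $X$ to $\zeta_n$ in \eqref{eq:expansion}.
\end{lemma}

\begin{proof}
Both perturbations are odd and tend to zero uniformly. For large $n$ the two functions are therefore densities bounded by $2m$, which gives (iii). The formula for $\fb$ is immediate, and it gives (i), (ii) and $\nu_n[-r,r]=2nmr$. The second stage contributes to $\zeta_n$ a term with mean zero and variance at most $2mh_qn_2/q=n_2/n\to0$.
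\end{proof}

\begin{lemma}\label{lem:convex}
For $d>0$, let $G(v)\equiv\Phi(\Phi^{-1}(v)-d)$ and $\Gamma(p)\equiv G((1+p)/2)$. Then $G$ is convex. There is a continuous, increasing and convex function $\Gamma_*\le\Gamma$ on $[0,1]$ with $\Gamma_*(0)=0$ and $1-\Gamma_*(1-\alpha)=\beta^*(\alpha,d)$. The minimum defining $\beta^*$ is attained, and it is attained at $c=\za$ if and only if \eqref{eq:dzero} holds.
\end{lemma}

\begin{proof}
The derivative $G'(v)=\exp(d\Phi^{-1}(v)-d^2/2)$ increases strictly to infinity. Hence $G$ and $\Gamma$ are strictly convex, and $p\Gamma'(p)-\Gamma(p)$ increases from $-\Phi(-d)$ to infinity. Let $p_0\in(0,1)$ be its zero. Then $\Gamma(p)/p$ decreases on $(0,p_0]$ and increases on $[p_0,1]$, and the tangent to $\Gamma$ at $p_0$ passes through the origin. Let $\Gamma_*$ equal this tangent on $[0,p_0]$ and $\Gamma$ on $[p_0,1]$. It has the stated shape, and $\Gamma_*(p)=p\min_{p'\ge p}\Gamma(p')/p'$ for $p>0$. Substituting $p'=2\Phi(c)-1$ gives $1-\Gamma_*(1-\alpha)=\beta^*(\alpha,d)$. The minimum is at $c=\za$ exactly when $1-\alpha\ge p_0$. Since $\Gamma(1-\alpha)=\Phi(\za-d)$ and $\Gamma'(1-\alpha)=\varphi(\za-d)/(2\varphi(\za))$, this is \eqref{eq:dzero}.
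\end{proof}

\section{Results without Assumption \ref{ass:A}}\label{app:without}

In the two examples below, $q$ is non-random, $q\to\infty$ and $q/n\to0$.

\emph{Failure without (i).} Fix integers $K,M\ge2$ and let $n_j\equiv\lfloor nM^{j-K}\rfloor$ for $1\le j\le K$. Take an i.i.d.\ $U(-1,1)$ sequence, and let $T^{(j)}$ be the statistic computed from its first $n_j$ terms. Let the data follow this sequence up to the first $n_j$ at which $|T^{(j)}|>c_q$, and set all later observations equal to $2$. Every $f_i$ equals $\frac12$ or $0$ on $(-1,1)$. So $H_0$, (i') and (iii) hold, and $\fb$ is bounded away from zero. The test rejects whenever $\max_j|T^{(j)}|>c_q$.

For $j<l$, the number of observations used by both $T^{(j)}$ and $T^{(l)}$ is hypergeometric with mean $qn_j/n_l$. Given the absolute values, the signs in the i.i.d.\ sequence are independent and fair. Hence $(T^{(j)})_{j\le K}$ is asymptotically normal with correlations $M^{-|j-l|}$. As $M\to\infty$, the limit of $P\{\max_j|T^{(j)}|>c_q\}$ tends to $1-(1-\alpha)^K$. This is close to one for large $K$.

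\emph{Failure without (iii).} Let $q$ be even and $r\equiv q/n$. Draw the first $q$ observations in pairs. Each pair consists of two independent $U(-r,r)$ draws, until the sum of the signs so far exceeds $c_q\sqrt q$ in absolute value. From then on, each pair consists of one $U(0,r)$ draw and one $U(-r,0)$ draw. The other $n-q$ observations are uniform on $r\le|z|<1$. Then $\fb=\frac12$ on $(-1,1)$. By Donsker's theorem, $\liminf_nE[\phi_n]\ge P\{\sup_{v\le1}|W_v|>\za\}>\alpha$, where $W$ is a standard Brownian motion.

\emph{Proof of \eqref{eq:finite}.} Condition on all absolute values and on the signs of the observations with $|Z_i|>R_n$. Let $p$ be the conditional density of the other $q$ signs with respect to the uniform law $\mu$ on $\{-1,1\}^q$. The squared total variation distance between the two laws is at most $1-(E_\mu\sqrt p)^2={\rm Var}_\mu(\sqrt p)$. By the inequality of \citet{ES}, a variance under a product law is at most the sum of the expected variances in each coordinate. Here that sum equals
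\[
\frac12\sum_{i:|Z_i|\le R_n}E_\mu\Big[p\,\big(1-2\sqrt{\eta_i(1-\eta_i)}\big)\Big]\le\frac12\sum_{i:|Z_i|\le R_n}E_\mu\big[p\,(2\eta_i-1)^2\big]~.
\]
Under $\mu$ the test rejects with probability $\alpha$. Integrating and applying Jensen's inequality gives \eqref{eq:finite}. $\blacksquare$

\end{document}
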